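\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\title{Light Neutrinos in the Pseudo-Goldstone $U(1)_{L_\mu-L_\tau}$ Model:\\
a Sum Rule, a Mass Floor and a Closed-Form Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine analytically which light neutrino mass matrices arise in the supersymmetric $U(1)_{L_\mu-L_\tau}$ model with a pseudo-Goldstone right-handed neutrino, which has so far been compared with data through numerical benchmark points. For flavour-universal soft terms the mass matrix obeys $m_{e\mu}^2m_{\tau\tau}=m_{e\tau}^2m_{\mu\mu}$ to all loop orders, when the charged lepton Yukawa couplings are neglected. Conversely, every generic matrix obeying this sum rule is realized at tree level, with parameters that we give in closed form. If two singlet soft masses are allowed to differ, the same construction realizes every generic Majorana mass matrix. An explicit example has $\sum m_\nu=0.061$~eV.

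We prove that the sum rule forbids maximal atmospheric mixing. Throughout the $3\sigma$ ranges of the oscillation parameters, and for all CP phases, it requires $\sum m_\nu>0.0825$~eV, a bound that is optimal to within $1.5\%$. For normal ordering with $\sum m_\nu<0.102$~eV it further gives $|\sin^2\theta_{23}-1/2|>0.033$, $\cos2\theta_{23}\cos\delta>0$ and $13<m_{\beta\beta}/{\rm meV}<26$. The lifetime of the heaviest neutrino against Majoron emission is then $(5.6\text{--}8.7)\times10^{14}\,(U/{\rm TeV})^2$~s, where $U$ is the symmetry breaking scale.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

Oscillation experiments measure two neutrino mass splittings and three mixing angles, but leave the absolute mass scale open. The seesaw mechanism \cite{Seesaw} attributes the smallness of this scale to heavy right-handed (RH) neutrinos. It becomes testable when a symmetry keeps the RH neutrinos light and restricts their couplings.

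Supersymmetry provides such a mechanism. The fermionic partner of a Goldstone boson is massless until supersymmetry is broken, and it can serve as a singlet neutrino \cite{CJS}. Joshipura and Patel \cite{JP} built a seesaw model on this idea, with a global $U(1)_{L_\mu-L_\tau}$ broken by the RH sneutrinos. They derived the light neutrino mass matrix, fitted it numerically, and studied the Majoron couplings and collider signals. Ghosh \cite{Ghosh} recently examined the same model and presented four benchmark points with $\Sigma\equiv\sum_im_i$ between $0.086$ and $0.146$~eV. That work also argued that neutrino decay, with a lifetime $\tau_\nu\propto U^2/m_\nu^3$, can relax the cosmological mass limit and can be visible in oscillation experiments.

Benchmark points do not show which of their features are predictions. The question matters because DESI and CMB data give $\Sigma<0.064$~eV at $95\%$ confidence in $\Lambda$CDM with the prior $\Sigma>0$ \cite{DESI}, which is below all four points. With the normal-ordering mass splittings imposed, the limit is about $0.10$~eV \cite{Abellan}.

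In this work we replace the numerical fit by an analytic solution. There are three main results.
\begin{enumerate}
\item With flavour-universal soft terms, the light neutrino mass matrix $m$ satisfies
\begin{equation}
m_{e\mu}^2\,m_{\tau\tau}=m_{e\tau}^2\,m_{\mu\mu}
\label{eq:sumrule}
\end{equation}
to all loop orders, up to effects of the charged lepton Yukawa couplings.
\item At tree level there is generically no further constraint. Every invertible $m$ with nonzero diagonal entries that obeys Eq.~(\ref{eq:sumrule}) is realized. If two singlet soft masses are split, Eq.~(\ref{eq:sumrule}) can be dropped as well, and $\Sigma$ can approach the minimum allowed by oscillations.
\item For normal ordering, Eq.~(\ref{eq:sumrule}) forces $m_1>14.4$~meV, and $m_1=14.9$~meV is attained. It also correlates the octant of $\theta_{23}$ with the CP phase $\delta$.
\end{enumerate}

The algebraic relation (\ref{eq:sumrule}) is not itself new. The tree-level matrix in Eq.~(54) of Ref.~\cite{JP} satisfies it by inspection. It holds whenever a $\mu$--$\tau$ symmetric RH mass matrix is combined with a diagonal Dirac matrix, as in Ref.~\cite{GIPL}. Ferreira and Lavoura \cite{FL} wrote it explicitly as one of two simultaneous constraints in an $A_4$ model. They studied the pair numerically and found that it ties nonmaximal $\theta_{23}$ to nonzero $\theta_{13}$, with $\theta_{13}$ below the value now measured. Lower bounds on $\Sigma$ are known numerically when the breaking of $\mu$--$\tau$ symmetry is assumed small \cite{GJP}, and in the minimal gauged $L_\mu-L_\tau$ model, which imposes two complex conditions \cite{AHN,ISW}. Our bounds use the single condition (\ref{eq:sumrule}) and assume nothing about the size of $\mu$--$\tau$ breaking. To our knowledge these bounds, the all-orders statement and the closed-form inversion are new.

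Section~2 defines the model and its vacuum. Section~3 derives the sum rule and the inversion. Section~4 proves the bounds on masses and mixing and gives benchmark points. Majoron-induced decay is treated in Section~5 and experimental tests in Section~6, and Section~7 concludes. The numerical values we derive are evaluations of the formulas displayed, and no scan is involved.

\section{Basic framework}

The lepton doublets $\hat L_\alpha$, $\alpha=e,\mu,\tau$, have the $U(1)$ charge matrix $Q={\rm diag}(0,1,-1)$. The singlets $\hat N_\alpha$ and $\hat E^c_\alpha$ have the opposite charges. The superpotential is that of Refs.~\cite{JP,Ghosh},
\begin{equation}
W=\lambda(\hat N_\mu\hat N_\tau-f^2)\hat N_e
+\sum_\alpha\big(\lambda_\alpha\hat L_\alpha\hat H_2\hat N_\alpha
+\lambda'_\alpha\hat L_\alpha\hat H_1\hat E^c_\alpha\big)
-\mu_0\hat H_1\hat H_2+\kappa\hat N_e\hat H_1\hat H_2 .
\end{equation}
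The MSSM soft terms are taken to be flavour universal at the superpartner mass scale. The soft terms involving the singlets are
\begin{equation}
V_{\rm soft}\supset\sum_\alpha m^2_{N_\alpha}|\tilde N_\alpha|^2
+\Big(A\sum_\alpha\lambda_\alpha\tilde L_\alpha H_2\tilde N_\alpha
+A_\lambda\lambda\tilde N_e\tilde N_\mu\tilde N_\tau
+A_\kappa\kappa\tilde N_eH_1H_2+t\tilde N_e+{\rm h.c.}\Big).
\end{equation}
We call the model \emph{universal} if $m^2_{N_\mu}=m^2_{N_\tau}\equiv m_N^2>0$, and \emph{split} if these two masses may differ. In both cases $m^2_{N_e}$, $A$, $A_\lambda$, $A_\kappa$ and $t$ are free.

We write $n_\alpha=\langle\tilde N_\alpha\rangle$, take $v_{1,2}=\langle H^0_{1,2}\rangle$ real, and define
\begin{equation}
\begin{gathered}
U^2=|n_\mu|^2+|n_\tau|^2,\qquad \tan\phi=|n_\mu/n_\tau|,\qquad M=\lambda n_e,\\
\Lambda=Mn_\mu n_\tau,\qquad \epsilon_\alpha=\lambda_\alpha n_\alpha,\qquad \mu=\mu_0-\kappa n_e .
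\end{gathered}
\end{equation}
We assume $\Lambda\neq0$. We also assume $\lambda_\alpha\neq0$, since otherwise one flavour would not mix. As usual in a seesaw analysis, we work at leading order in the small couplings $\lambda_\alpha$.

In the universal model the angle $\phi$ is fixed. At $\lambda_\alpha=0$ the potential depends on $\tilde N_\mu$ and $\tilde N_\tau$ only through their product and through the term
\begin{equation}
\big(m_N^2+|\lambda\tilde N_e|^2\big)\big(|\tilde N_\mu|^2+|\tilde N_\tau|^2\big).
\end{equation}
At fixed product, the only stationary point of this term is a strict minimum at equal moduli. A $U(1)$ rotation then makes the phases equal, so that
\begin{equation}
n_\mu=n_\tau,\qquad \phi=\pi/4\qquad\text{(universal model)}.
\label{eq:vacuum}
\end{equation}

The left-handed sneutrinos acquire small expectation values. Let $F_\alpha=\langle\partial W/\partial N_\alpha\rangle$ at $\lambda_\alpha=0$, and put $B_\alpha=F_\alpha^*/n_\alpha$. The terms linear in $\tilde\nu_\alpha$ come from the $A$ term, from $|\partial W/\partial H_2|^2$ and from $|\partial W/\partial N_\alpha|^2$. They add up to $\epsilon_\alpha\tilde\nu_\alpha(Av_2-\mu^*v_1+B_\alpha v_2)+{\rm h.c.}$ If $\tilde m^2>0$ is the common sneutrino squared mass, then
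\begin{equation}
\langle\tilde\nu_\alpha\rangle^*=k_\alpha\epsilon_\alpha,\qquad
k_\alpha=-\frac{(A+B_\alpha)v_2-\mu^*v_1}{\tilde m^2}.
\label{eq:k}
\end{equation}
Since $F_\mu=Mn_\tau$ and $F_\tau=Mn_\mu$, one has $k_\mu=k_\tau$ exactly when $\phi=\pi/4$. Reference~\cite{JP} adopts equal $k_\alpha$ as an approximation for general $\phi$. We keep the differences, because they are what allows a hierarchical spectrum in the split model.

\section{Neutrino masses from the $U(1)_{L_\mu-L_\tau}$ symmetry}

\subsection{The sum rule at tree level}

Let $\mathcal M$ be the $7\times7$ mass matrix of the singlet fermions and neutralinos, and let $\hat e_X$ be the unit vector along the fermion $X$. The neutrino $\nu_\alpha$ mixes with these states through the vector $\epsilon_\alpha J_\alpha$. The seesaw formula gives
\begin{equation}
m_{\alpha\beta}=-\epsilon_\alpha\epsilon_\beta\,J_\alpha^T\mathcal M^{-1}J_\beta,\qquad
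J_\alpha=\frac{v_2}{n_\alpha}\hat e_{N_\alpha}+\hat e_{\tilde h_2}
+\frac{k_\alpha}{\sqrt2}\big(g\,\hat e_{\tilde W}-g'\hat e_{\tilde B}\big).
\end{equation}
The only entries of $\mathcal M$ involving $N_\mu$ or $N_\tau$ are $\mathcal M_{N_\mu N_\tau}=M$, $\mathcal M_{N_eN_\mu}=\lambda n_\tau$ and $\mathcal M_{N_eN_\tau}=\lambda n_\mu$. Acting on the Goldstone direction therefore gives, for any $\kappa$,
\begin{equation}
\mathcal M\big(n_\mu\hat e_{N_\mu}-n_\tau\hat e_{N_\tau}\big)
=-\Lambda\Big(\frac{\hat e_{N_\mu}}{n_\mu}-\frac{\hat e_{N_\tau}}{n_\tau}\Big).
\end{equation}
If $k_\mu=k_\tau$, the right side equals $-\Lambda(J_\mu-J_\tau)/v_2$. Hence $J_\alpha^T\mathcal M^{-1}(J_\mu-J_\tau)=-v_2^2Q_{\alpha\alpha}/\Lambda$. With $\sigma$ the matrix that exchanges the $\mu$ and $\tau$ components, this reads
\begin{equation}
m\,\xi=m_*\,\sigma\xi,\qquad \xi\propto(0,\epsilon_\tau,-\epsilon_\mu)^T,\qquad
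m_*=-\frac{\lambda_\mu\lambda_\tau v_2^2}{M}.
\label{eq:eigen}
\end{equation}
The first row gives $m_{e\mu}\xi_\mu=-m_{e\tau}\xi_\tau$. Eliminating $m_*$ from the other two gives $m_{\mu\mu}\xi_\mu^2=m_{\tau\tau}\xi_\tau^2$. Together these imply Eq.~(\ref{eq:sumrule}). The derivation covers both the universal model and the equal-$k_\alpha$ approximation at arbitrary $\phi$.

Conversely, suppose that Eq.~(\ref{eq:sumrule}) holds and that $\xi\propto(0,m_{e\tau},-m_{e\mu})^T$ is nonzero. Then $(m\xi)_e=0$ and $\xi_\mu(m\xi)_\mu=\xi_\tau(m\xi)_\tau$, so $m\xi=m_*\sigma\xi$ for some $m_*$. We use this form of the sum rule in Section~4.

\subsection{Radiative stability}

In the universal model the sum rule follows from symmetry. Introduce one $U(1)$ for each flavour, under which $\hat L_\alpha$, $\hat E^c_\alpha$ and the spurion $\lambda_\alpha$ have charges $1$, $-1$ and $-1$, while all $\hat N_\beta$ are neutral. At $\lambda_\alpha=0$ these three symmetries are unbroken in perturbation theory. At leading order in the $\lambda_\alpha$, and at any loop order, it follows that
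\begin{equation}
m_{\alpha\beta}=\lambda_\alpha\lambda_\beta K_{\alpha\beta},
\end{equation}
where $K$ is computed in the theory with $\lambda_\alpha=0$.

If the $\lambda'_\alpha$ are neglected, that theory is invariant under the exchange of all fields labelled $\mu$ and $\tau$. By Eq.~(\ref{eq:vacuum}) its vacuum is invariant too. The vacuum remains so in perturbation theory, because the mode $|\tilde N_\mu|-|\tilde N_\tau|$ has a positive squared mass. Thus $K_{e\mu}=K_{e\tau}$ and $K_{\mu\mu}=K_{\tau\tau}$, and both sides of Eq.~(\ref{eq:sumrule}) equal $\lambda_e^2\lambda_\mu^2\lambda_\tau^2K_{e\mu}^2K_{\mu\mu}$.

\emph{In the universal model, the sum rule therefore holds to all orders in the gauge, quark, Higgs and singlet couplings, for any ratio $\lambda_\mu/\lambda_\tau$.} This includes the Higgs and $Z$ loops of Refs.~\cite{JP,Ghosh} and their supersymmetric counterparts.

To describe a possible violation, we introduce the cofactors $c_{e\mu}=m_{e\tau}m_{\mu\tau}-m_{e\mu}m_{\tau\tau}$ and $c_{e\tau}=m_{e\mu}m_{\mu\tau}-m_{e\tau}m_{\mu\mu}$, and define $\zeta$ by
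\begin{equation}
m_{e\tau}c_{e\tau}-m_{e\mu}c_{e\mu}=\zeta\,(m_{e\tau}c_{e\tau}+m_{e\mu}c_{e\mu}).
\label{eq:zeta}
\end{equation}
The left side is $m_{e\mu}^2m_{\tau\tau}-m_{e\tau}^2m_{\mu\mu}$, so the sum rule is the case $\zeta=0$. Equation~(\ref{eq:zeta}) is unchanged by $m\to DmD$ with $D$ diagonal and invertible. One-loop running below the heavy thresholds has this form even when $\lambda'_\tau$ is included \cite{EL}, so it does not generate $\zeta$. Threshold corrections involving $\lambda'_\tau$, or a slepton mass splitting, can generate it. We do not compute them, but we prove the mass bound below with $\zeta$ retained.

\subsection{Closed-form solution of the fit}
\label{sec:inverse}

We now prove the converse. \emph{Let $m$ be any invertible complex symmetric $3\times3$ matrix with nonzero diagonal entries. Then $m$ is the tree-level neutrino mass matrix of the split model in a locally stable vacuum. If $m$ obeys Eq.~(\ref{eq:sumrule}), the same is true in the universal model.}

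It suffices to take $\kappa=0$. Then $\mathcal M$ is block diagonal, and $m$ is the sum of a type-I seesaw term and the standard rank-one term of bilinear $R$-parity violation \cite{JP,Barbier}. The latter is
\begin{equation}
-\frac{\epsilon_\alpha\epsilon_\beta}{\hat M}\Big(k_\alpha+\frac{v_1}{\mu}\Big)\Big(k_\beta+\frac{v_1}{\mu}\Big),\qquad
\hat M=\frac{2M_1M_2}{g^2M_1+g'^2M_2}-\frac{2v_1v_2}{\mu},
\end{equation}
where $M_{1,2}$ are the gaugino masses. The singlet block has entries $\Lambda(1-\delta_{\alpha\beta})/(n_\alpha n_\beta)$, and the inverse of the matrix $1-\delta_{\alpha\beta}$ is $\frac12-\delta_{\alpha\beta}$. Using Eq.~(\ref{eq:k}) we obtain
\begin{equation}
m_{\alpha\beta}=d_\alpha d_\beta\Big(\delta_{\alpha\beta}-\frac12-\ell_\alpha\ell_\beta\Big),
\label{eq:normal}
\end{equation}
where
\begin{equation}
d_\alpha=\frac{v_2\epsilon_\alpha}{\sqrt\Lambda},\qquad
\ell_\alpha=-\gamma\,(B_\alpha+A'),\qquad
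\gamma=\frac{1}{\tilde m^2}\sqrt{\frac{\Lambda}{\hat M}},\qquad
A'=A-\frac{v_1}{v_2}\Big(\mu^*+\frac{\tilde m^2}{\mu}\Big).
\label{eq:dl}
\end{equation}

\paragraph{Step 1: from $m$ to $d_\alpha$ and $\ell_\alpha$.}
Choose square roots $z_\alpha$ of $(m^{-1})_{\alpha\alpha}$ and put $Z=m^{-1}-zz^T$. The diagonal of $Z$ vanishes. An off-diagonal entry could vanish only if $(m^{-1})_{\alpha\beta}^2=(m^{-1})_{\alpha\alpha}(m^{-1})_{\beta\beta}$. By the cofactor formula this would make a diagonal entry of $m$ zero, contrary to assumption. Hence
\begin{equation}
\det Z=2Z_{e\mu}Z_{e\tau}Z_{\mu\tau}=\frac{1-z^Tmz}{\det m}\neq0,\qquad
Z^{-1}=m+\frac{(mz)(mz)^T}{1-z^Tmz}.
\end{equation}
Now define
\begin{equation}
d_e^2=-\frac{Z_{\mu\tau}}{Z_{e\mu}Z_{e\tau}},\quad
d_\mu=-\frac1{Z_{e\mu}d_e},\quad
d_\tau=-\frac1{Z_{e\tau}d_e},\quad
\ell_\alpha=\frac{(mz)_\alpha}{d_\alpha\sqrt{1-z^Tmz}} .
\label{eq:inverse}
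\end{equation}
Then $Z_{\alpha\beta}=(\delta_{\alpha\beta}-1)/(d_\alpha d_\beta)$. Its inverse is $d_\alpha d_\beta(\delta_{\alpha\beta}-\frac12)$, which proves Eq.~(\ref{eq:normal}).

If $m$ obeys the sum rule, write $m=Dm'D$ with $D={\rm diag}(1,\sqrt{m_{\mu\mu}},\pm\sqrt{m_{\tau\tau}})$. For a suitable sign, $m'$ is $\mu$--$\tau$ symmetric. Applying Eq.~(\ref{eq:inverse}) to $m'$ with $z_\mu=z_\tau$, and absorbing $D$ into the $d_\alpha$, gives a solution with $\ell_\mu=\ell_\tau$.

\paragraph{Step 2: from $d_\alpha$ and $\ell_\alpha$ to the couplings.}
Take $\lambda$ and the $n_\alpha$ real and positive. Fix a stable MSSM Higgs vacuum, and choose $\lambda$, $M$, $n_\mu n_\tau$, $\tilde m^2$ and $|\hat M|>2v_1v_2/|\mu|$ freely. Choose the phase of $\hat M$, through the gaugino masses, so that $(\ell_\mu-\ell_\tau)/\gamma$ is real. The equation
\begin{equation}
B_\tau-B_\mu=M\Big(\frac{n_\mu}{n_\tau}-\frac{n_\tau}{n_\mu}\Big)=\frac{\ell_\mu-\ell_\tau}{\gamma}
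\label{eq:ratio}
\end{equation}
then has a unique positive solution $n_\mu/n_\tau$. The remaining conditions in Eq.~(\ref{eq:dl}) are solved by
\begin{equation}
A'=-\frac{\ell_\mu}{\gamma}-B_\mu,\quad
B_e=-\frac{\ell_e}{\gamma}-A',\quad
f^2=n_\mu n_\tau-\frac{B_e^*n_e}{\lambda},\quad
\lambda_\alpha=\frac{\sqrt\Lambda\,d_\alpha}{v_2n_\alpha}.
\label{eq:params}
\end{equation}

\paragraph{Step 3: the vacuum.}
It remains to make these $n_\alpha$ a minimum of the potential. Choose a real $B_0$ large enough that
\begin{equation}
m^2_{N_\mu}=MB_0\frac{n_\tau}{n_\mu}-M^2,\qquad
m^2_{N_\tau}=MB_0\frac{n_\mu}{n_\tau}-M^2
\label{eq:softchoice}
\end{equation}
are positive, and set $A_\lambda=-B_e-B_0$. At $\tilde N_e=n_e$ the singlet potential becomes
\begin{equation}
V=\lambda^2\big|\tilde N_\mu\tilde N_\tau-n_\mu n_\tau\big|^2
+\frac{MB_0}{n_\mu n_\tau}\big|n_\tau\tilde N_\mu-n_\mu\tilde N_\tau^*\big|^2+{\rm const}.
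\end{equation}
It is minimized at $(n_\mu,n_\tau)$, and its Hessian is positive in the three directions transverse to the Goldstone mode. We choose the tadpole $t$ to make $V$ stationary in $\tilde N_e$. The mass $m^2_{N_e}$ enters the Hessian only through $m^2_{N_e}|\delta\tilde N_e|^2$, so for large enough $m^2_{N_e}$ the full transverse Hessian is positive.

Finally, if $\ell_\mu=\ell_\tau$, then Eq.~(\ref{eq:ratio}) gives $n_\mu=n_\tau$, and the masses (\ref{eq:softchoice}) are universal. This completes the proof.

\section{Predictions for masses and mixing}

Since Eq.~(\ref{eq:zeta}) is invariant under rephasing, we may write $m=V^*{\rm diag}(m_i)V^\dagger$, with $V$ equal to $R_{23}\,{\rm diag}(1,1,e^{i\delta})\,R_{13}R_{12}$ times a diagonal matrix of Majorana phases. This is equivalent to the standard parametrization. We absorb the Majorana phases into complex masses $x_i$ with $|x_i|=m_i$. We use $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, $C=\cos2\theta_{23}$, $S=\sin2\theta_{23}$ and
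\begin{equation}
b=s_{12}c_{12}(x_2-x_1),\qquad p=x_3-c_{12}^2x_1-s_{12}^2x_2,\qquad P=s_{13}\,p\,e^{-i\delta}.
\end{equation}
Multiplying out the rotations gives
\begin{equation}
m_{e\mu}=c_{13}(c_{23}b+s_{23}P),\qquad m_{e\tau}=c_{13}(c_{23}P-s_{23}b).
\label{eq:row}
\end{equation}
The definitions of $b$ and $p$ also imply
\begin{equation}
s_{12}p-c_{12}b=s_{12}(x_3-x_2),\qquad c_{12}p+s_{12}b=c_{12}(x_3-x_1).
\label{eq:pid}
\end{equation}

For numerical statements about normal ordering (NO) we use the ranges
\begin{equation}
\begin{gathered}
0.275\le s_{12}^2\le0.345,\qquad 0.0202\le s_{13}^2\le0.0239,\qquad 0.430\le s_{23}^2\le0.596,\\
69.2\le\Delta m^2_{21}/{\rm meV}^2\le80.5,\qquad 2451\le\Delta m^2_{31}/{\rm meV}^2\le2606 .
\end{gathered}
\label{eq:box}
\end{equation}
They contain the $3\sigma$ intervals of both variants of NuFIT~6.0 \cite{NuFIT}. All phases are left free.

\subsection{The atmospheric angle and the CP phase}

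The mean $L_\mu-L_\tau$ charge of the state $\nu_i$ is $Q_i=|V_{\mu i}|^2-|V_{\tau i}|^2$. Explicitly,
\begin{equation}
\begin{aligned}
Q_1&=C(s_{12}^2-c_{12}^2s_{13}^2)+2Ss_{12}c_{12}s_{13}\cos\delta,\\
Q_2&=C(c_{12}^2-s_{12}^2s_{13}^2)-2Ss_{12}c_{12}s_{13}\cos\delta,\qquad Q_3=-Cc_{13}^2 .
\end{aligned}
\label{eq:Qi}
\end{equation}
Assume the sum rule, and take $\xi=(0,m_{e\tau},-m_{e\mu})^T/c_{13}$ and $y=V^\dagger\xi$. Equations~(\ref{eq:row}) and (\ref{eq:pid}) give
\begin{equation}
|y_1|=s_{13}s_{12}|x_3-x_2|,\qquad |y_2|=s_{13}c_{12}|x_3-x_1|,\qquad |y_3|=c_{13}|b| .
\label{eq:y}
\end{equation}
None of these vanishes, because the three masses are distinct.

In the mass basis, $m\xi=m_*\sigma\xi$ becomes $m_iy_i=m_*(V_{\mu i}\xi_\tau+V_{\tau i}\xi_\mu)$, where $y_i=V^*_{\mu i}\xi_\mu+V^*_{\tau i}\xi_\tau$. The squared moduli of $y_i$ and of the bracket have the same cross term. Their difference is $\eta Q_i$, with $\eta=|\xi_\tau|^2-|\xi_\mu|^2$. This gives the exact mass formula
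\begin{equation}
m_i^2=|m_*|^2\left(1+\frac{\eta\,Q_i}{|y_i|^2}\right).
\label{eq:massformula}
\end{equation}
Since the masses are distinct, the numbers $\eta Q_i$ are not all zero. They sum to zero, so both signs occur. Consequently
\begin{equation}
m_{\rm lightest}<|m_*|<m_{\rm heaviest},\qquad Q_{\rm lightest}\,Q_{\rm heaviest}<0 .
\label{eq:signs}
\end{equation}
In either ordering $\nu_3$ is the lightest or the heaviest state, so $Q_3\neq0$. \emph{Maximal atmospheric mixing is therefore impossible at any mass scale.} Inserting Eq.~(\ref{eq:Qi}) into Eq.~(\ref{eq:signs}) gives, for NO and for inverted ordering (IO),
\begin{align}
\tan2\theta_{23}\cos\delta&>-\frac{s_{12}^2-c_{12}^2s_{13}^2}{2s_{12}c_{12}s_{13}}\simeq-2.1&&{\rm(NO)},
\label{eq:NOcond}\\
\tan2\theta_{23}\cos\delta&<\frac{c_{12}^2-s_{12}^2s_{13}^2}{2s_{12}c_{12}s_{13}}\simeq5.0&&{\rm(IO)}.
\label{eq:IOcond}
\end{align}
The numbers refer to the central values of $\theta_{12}$ and $\theta_{13}$. Neither condition involves the mass scale or the Majorana phases.

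\subsection{Lower bound on the neutrino masses}
\label{sec:floor}

We now take NO and allow $\zeta\neq0$. Define
\begin{equation}
q=s_{12}^2x_1+c_{12}^2x_2-\frac{x_1x_2}{x_3},\qquad P'=s_{13}\,q\,e^{i\delta}.
\end{equation}
Up to an overall phase, the cofactor matrix is obtained from $m$ by the replacements $x_1\to x_2x_3$ (and cyclically) and $\delta\to-\delta$. These send $b\to-x_3b$ and $P\to-x_3P'$ in Eq.~(\ref{eq:row}). Equation~(\ref{eq:zeta}) is therefore equivalent to
\begin{equation}
C\,(PP'-b^2)-S\,b\,(P+P')=\zeta\,(PP'+b^2).
\label{eq:master}
\end{equation}
Put $u=|P/b|$ and $w=|P'/b|$. The triangle inequality applied to Eq.~(\ref{eq:master}) gives
\begin{equation}
\frac{u-w}{1+uw}\le T,\qquad T\equiv\frac{|C|+|\zeta|}{S}.
\label{eq:T}
\end{equation}
The left side increases with $u$, so we next bound $u$ from below.

In analogy with Eq.~(\ref{eq:pid}),
\begin{equation}
s_{12}q-c_{12}b=\frac{x_1}{x_3}\,s_{12}(x_3-x_2),\qquad
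c_{12}q+s_{12}b=\frac{x_2}{x_3}\,c_{12}(x_3-x_1).
\end{equation}
Let $\rho=m_2/m_3$. Adding the squared moduli and comparing with Eq.~(\ref{eq:pid}) gives $|q|^2+|b|^2\le\rho^2(|p|^2+|b|^2)$. Equivalently, $\rho^2u^2\ge w^2+(1-\rho^2)s_{13}^2$. This has two consequences,
\begin{equation}
u\ge\frac w\rho,\qquad u\ge w+s_{13}\,\frac{1-\rho^2}{\rho}.
\label{eq:two}
\end{equation}
The second follows from the Cauchy--Schwarz inequality for the vector $(w,s_{13}\sqrt{1-\rho^2})$ and the unit vector $(\rho,\sqrt{1-\rho^2})$. The first, combined with Eq.~(\ref{eq:T}), yields
\begin{equation}
T\ge G(\rho,w)\equiv\frac{(1-\rho)\,w}{\rho+w^2}.
\label{eq:G}
\end{equation}
The function $G$ decreases with $\rho$, and it decreases with $w$ for $w>\sqrt\rho$.

Suppose now that $T\le0.2$ and $\rho\le0.48$. Then $G(0.48,w)\le0.2$, which rearranges to
\begin{equation}
(w-0.2)(w-2.4)\ge0 .
\end{equation}
The branch $w\le0.2$ is excluded. Indeed, $s_{13}\ge0.1421$ and Eq.~(\ref{eq:two}) give $u\ge w+0.227$. Equation~(\ref{eq:T}) would then require $T\ge0.227/(1+0.2\times0.427)>0.209$. We conclude that
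\begin{equation}
w\ge2.4,\qquad u\ge5 .
\label{eq:branch}
\end{equation}
On the other hand, for any Majorana phases,
\begin{equation}
w\le w_0\equiv\frac{s_{13}\,(s_{12}^2m_1+c_{12}^2m_2+m_1m_2/m_3)}{s_{12}c_{12}\,(m_2-m_1)} .
\end{equation}
Equation~(\ref{eq:G}) now gives a bound free of all phases. \emph{For NO with $T\le0.2$ and $m_2/m_3\le0.48$,}
\begin{equation}
\frac{|\cos2\theta_{23}|+|\zeta|}{\sin2\theta_{23}}\;\ge\;G(\rho,w_0)=\frac{(m_3-m_2)\,w_0}{m_2+m_3w_0^2},
\qquad w_0\ge2.4 .
\label{eq:bound}
\end{equation}

In the ranges (\ref{eq:box}) one has $|C|\le0.192$ and $S\ge0.9813$. Hence $T\le0.2$ whenever $|\zeta|\le0.004$. If $|C|\le0.125$, which covers both NuFIT best fits, $|\zeta|\le0.07$ is enough.

Both $\rho$ and $w_0$ increase with $m_1$ at fixed splittings. At fixed $m_1$, $w_0$ is largest for the largest $s_{13}$ and the smallest $s_{12}$, $\Delta m^2_{21}$ and $\Delta m^2_{31}$. The ratio $\rho$ is largest for the largest $\Delta m^2_{21}$ and the smallest $\Delta m^2_{31}$. For $m_1\le14.4$~meV these extreme values give $w_0<3.21$ and $\rho<0.33$. Equation~(\ref{eq:bound}) would then require $T>G(0.33,3.21)>0.202$, a contradiction. Therefore
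\begin{equation}
\boxed{\,m_1>14.4~{\rm meV},\qquad \Sigma>0.0825~{\rm eV}.\,}
\label{eq:floor}
\end{equation}
For IO the measured splittings alone give $\Sigma>0.097$~eV, so the bound on $\Sigma$ holds for both orderings.

\subsection{Normal ordering with $\Sigma<0.102$ eV}
\label{sec:window}

We set $\zeta=0$ and impose $\Sigma<0.102$~eV, the cosmological limit discussed in Section~\ref{sec:cosmo}. In the ranges (\ref{eq:box}) this gives
\begin{equation}
m_1<23.0~{\rm meV},\quad m_2<24.7~{\rm meV},\quad m_3<56.0~{\rm meV},\quad \rho<0.453,\quad w_0<8.17 .
\end{equation}
Three predictions follow.

First, Eq.~(\ref{eq:bound}) gives $|\cot2\theta_{23}|>G(0.453,8.17)>0.0664$, and hence
\begin{equation}
|s_{23}^2-1/2|>0.033 .
\label{eq:gap}
\end{equation}

Second, the octant fixes the sign of $\cos\delta$. Let $R_i=Q_i/(C|y_i|^2)$. Then $R_3=-1/|b|^2$, and $R_1>0$ by Eq.~(\ref{eq:signs}). By Eq.~(\ref{eq:massformula}), $m_i^2$ is an affine function of $R_i$, so
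\begin{equation}
\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\frac{R_1-R_2}{R_1-R_3}<|b|^2(R_1-R_2).
\label{eq:r}
\end{equation}
Equation~(\ref{eq:branch}) gives $|b/p|=s_{13}/u<0.031$. Equations~(\ref{eq:pid}) and (\ref{eq:y}) then give $|y_1|>0.949\,s_{12}u|b|$ and $|y_2|<1.023\,c_{12}u|b|$. If $C\cos\delta\le0$, Eq.~(\ref{eq:Qi}) implies $Q_1/C\le s_{12}^2$ and $Q_2/C\ge0.987\,c_{12}^2$. The right side of Eq.~(\ref{eq:r}) would then be less than
\begin{equation}
\frac1{25}\left(\frac1{0.949^2}-\frac{0.987}{1.023^2}\right)<0.007,
\end{equation}
whereas the left side exceeds $0.026$. Therefore
\begin{equation}
\cos2\theta_{23}\,\cos\delta>0 .
\label{eq:octant}
\end{equation}

Third, the double beta decay amplitude cannot cancel. We have $m_{ee}=c_{13}^2\bar x+s_{13}^2x_3$ with $\bar x=c_{12}^2x_1+s_{12}^2x_2$, and
\begin{equation}
|\bar x|^2=m_1^2+s_{12}^2\Delta m^2_{21}-|b|^2 .
\end{equation}
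Here $|b|<0.031(m_2+m_3)<2.6$~meV. With Eq.~(\ref{eq:floor}) this gives $14.8~{\rm meV}<|\bar x|\le m_2$. The triangle inequality for $m_{\beta\beta}=|m_{ee}|$ then yields
\begin{equation}
13~{\rm meV}<m_{\beta\beta}<26~{\rm meV}.
\label{eq:mbb}
\end{equation}

\subsection{Benchmark points}

Take $\delta=\pi$ and $(x_1,x_2,x_3)=(m_1,m_2,-m_3)$. Then $P=ub$ and $P'=-wb$, and by Eq.~(\ref{eq:master}) the sum rule holds exactly when
\begin{equation}
\cot2\theta_{23}=-\frac{u-w}{1+uw},\qquad
u=\frac{s_{13}(m_3+c_{12}^2m_1+s_{12}^2m_2)}{s_{12}c_{12}(m_2-m_1)},\qquad w=w_0 .
\label{eq:family}
\end{equation}
The choice $\delta=0$ gives the mirror solution in the lower octant. Table~\ref{tab:bp} lists two points of this family and one point of the split model. All three matrices are invertible and have nonzero diagonal entries, so Section~\ref{sec:inverse} realizes them.

\begin{table}[h]
\centering
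\begin{tabular}{c l c c c c c c c c}
\hline
 & Model & $s_{12}^2$ & $s_{13}^2$ & $s_{23}^2$ & $\Delta m^2_{21}$ & $\Delta m^2_{31}$ & $m_1$ & $\Sigma$ & $m_{\beta\beta}$\\
\hline
A & universal & 0.275 & 0.0239 & 0.595 & 69.2 & 2451 & 14.9 & 83.7 & 13.9\\
B & universal & 0.307 & 0.02195 & 0.561 & 74.9 & 2534 & 19.4 & 94.6 & 18.3\\
C & split & 0.307 & 0.02195 & 0.561 & 74.9 & 2534 & 2.0 & 61.3 & 2.9\\
\hline
\end{tabular}
\caption{Analytic benchmark points with $\delta=\pi$ and $(x_1,x_2,x_3)=(m_1,m_2,-m_3)$. Masses are in meV and splittings in meV$^2$. For A and B, $s_{23}^2$ follows from Eq.~(\ref{eq:family}).}
\label{tab:bp}
\end{table}

Point A has $(u,w)=(10.75,3.42)$ and lies in the ranges (\ref{eq:box}). It shows that the bound on $\Sigma$ in Eq.~(\ref{eq:floor}) cannot be raised by more than $1.5\%$.

Point B has $(u,w)=(12.88,4.94)$. It reproduces the NuFIT~6.0 NO central values without Super-Kamiokande atmospheric data, for which $\delta=177^{+19}_{-20}$ degrees.

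Point C fits the same data with a hierarchical spectrum. For $z_e,z_\tau>0>z_\mu$, the ratios $(m^{-1})_{\alpha\beta}/(z_\alpha z_\beta)$ for $\alpha\beta=e\mu,e\tau,\mu\tau$ are $0.4556$, $0.7217$ and $1.1452$. Equation~(\ref{eq:inverse}) gives
\begin{equation}
(\ell_e,\ell_\mu,\ell_\tau)=(1.28,\ 0.16,\ -0.54).
\end{equation}
For $M=\tilde m=1$~TeV, $\hat M=3.6$~TeV and $n_\mu n_\tau=3.6~{\rm TeV}^2$, Eqs.~(\ref{eq:ratio}) and (\ref{eq:params}) give
\begin{equation}
\tan\phi=1.41,\qquad U=2.8~{\rm TeV},\qquad A'=-0.87~{\rm TeV},\qquad B_e=-0.41~{\rm TeV}.
\end{equation}
The split model in fact allows every $m_1>0$. For $\delta=\pi$ and $x_i=m_i$ the matrix $m$ is real and positive definite, so it always meets the hypotheses of Section~\ref{sec:inverse}.

\section{Majoron phenomenology}

\subsection{Couplings and invisible neutrino decay}

The Goldstone boson of a flavour-dependent symmetry mediates decays between mass eigenstates \cite{Wilczek,GV}, and its couplings in this model were studied in Ref.~\cite{JP}. We recall the standard calculation in order to combine it with the mass bounds. The Majoron $a$ is taken to be massless.

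The singlet phases are $\tilde N_{\mu,\tau}=n_{\mu,\tau}\exp(\mp ia/\sqrt2U)$, with $a$ canonically normalized. Invariance under the $U(1)$ then requires the light neutrino mass term to depend on $a$ as $e^{iQa/\sqrt2U}\,m\,e^{iQa/\sqrt2U}$, up to the sign convention for $a$. At leading order in the seesaw expansion, in two-component notation,
\begin{equation}
\mathcal L=-\frac i2\,a\,g_{ij}\nu_i\nu_j+{\rm h.c.},\qquad
g_{ij}=\frac{m_iQ_{ij}+m_jQ_{ij}^*}{\sqrt2\,U},\qquad Q_{ij}=(V^\dagger QV)_{ij}.
\end{equation}
The spin-averaged squared amplitude for $\nu_i\to\nu_ja$ is
\begin{equation}
({\rm Re}\,g_{ij})^2(m_i-m_j)^2+({\rm Im}\,g_{ij})^2(m_i+m_j)^2
=\frac{|Q_{ij}|^2(m_i^2-m_j^2)^2}{2U^2}.
\end{equation}
Multiplying by the phase-space factor $(m_i^2-m_j^2)/(16\pi m_i^3)$ gives
\begin{equation}
\Gamma(\nu_i\to\nu_ja)=\frac{|Q_{ij}|^2}{32\pi U^2}\,\frac{(m_i^2-m_j^2)^3}{m_i^3}.
\label{eq:width}
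\end{equation}

For NO, unitarity gives $|Q_{31}|^2+|Q_{32}|^2=c_{13}^2(1-c_{13}^2C^2)$, which lies between $0.94$ and $0.98$ in the ranges (\ref{eq:box}). Hence
\begin{equation}
\frac{32\pi U^2m_3^3}{0.98\,(\Delta m^2_{31})^3}\le\tau_3\le\frac{32\pi U^2m_3^3}{0.94\,(\Delta m^2_{32})^3}.
\end{equation}
In the window $14.4<m_1/{\rm meV}<23.0$ of Section~\ref{sec:window}, the lifetime is therefore confined to
\begin{equation}
5.6\times10^{14}~{\rm s}<\tau_3\left(\frac{\rm TeV}{U}\right)^2<8.7\times10^{14}~{\rm s}.
\label{eq:tau}
\end{equation}
Point B has $\tau_3=7.1\times10^{14}\,(U/{\rm TeV})^2$~s.

A weaker bound holds for any spectrum, in both the universal and the split model. We have $\sum_j|Q_{ij}|^2\le1$, and $m_i^2-m_j^2$ is at most $m_i^2$ and at most $2.61\times10^{-3}~{\rm eV}^2$. Equation~(\ref{eq:width}) then gives
\begin{equation}
\tau_i>4.9\times10^{14}\left(\frac U{\rm TeV}\right)^2{\rm s},\qquad
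\frac{\tau_i}{m_i}>9\times10^{15}\left(\frac U{\rm TeV}\right)^2\frac{\rm s}{\rm eV}.
\label{eq:taugeneral}
\end{equation}
The benchmark lifetimes tabulated in Ref.~\cite{Ghosh} correspond to $10^{10}(U/{\rm TeV})^2$~s. They are shorter than this bound allows by more than four orders of magnitude.

\subsection{Cosmological constraints}
\label{sec:cosmo}

Each decay in Eq.~(\ref{eq:width}) leaves a massive neutrino behind. Even after all decays, the relic neutrinos carry at least the rest mass corresponding to $3m_{\rm lightest}$ \cite{ELRS}. In the universal model with NO this exceeds $0.043$~eV.

The effect on cosmological fits was computed by Franco Abell\'an \cite{Abellan} for nonrelativistic decays into a lighter active neutrino and a massless scalar, with $\nu_1$ and $\nu_2$ treated as degenerate. With Planck PR3 and DESI DR2 data, the $95\%$ limit on $\Sigma$ changes from $0.10$ to $0.102$~eV for NO, and from $0.139$ to $0.132$~eV for IO. In that regime, decay does not rescue a spectrum with $\Sigma=0.146$~eV. Under the assumptions of that analysis, the universal model with NO is restricted to
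\begin{equation}
0.0825~{\rm eV}<\Sigma<0.102~{\rm eV}.
\label{eq:window}
\end{equation}
The stronger limit $\Sigma<0.064$~eV \cite{DESI} depends on the prior and on the $\Lambda$CDM assumption. If it is confirmed, it excludes the universal model for every $U$, as long as $\zeta$ is as small as required in Section~\ref{sec:floor}. Point C satisfies it.

\section{Experimental probes}

\subsection{Oscillations and double beta decay}

Long-baseline experiments test the sum rule through Eqs.~(\ref{eq:NOcond}) and (\ref{eq:IOcond}), without cosmological input. The two NO best fits of Ref.~\cite{NuFIT} lie on opposite sides of this test. The point $(s_{23}^2,\delta)=(0.561,177^\circ)$ has $\tan2\theta_{23}\cos\delta\simeq8$ and passes. The point $(0.470,212^\circ)$ gives about $-14$, and it violates the sum rule for every mass scale and all Majorana phases.

Within the window (\ref{eq:window}), Eqs.~(\ref{eq:gap}) and (\ref{eq:octant}) leave two possibilities: $s_{23}^2>0.533$ with $\cos\delta<0$, or $s_{23}^2<0.467$ with $\cos\delta>0$. By Eq.~(\ref{eq:mbb}), a limit $m_{\beta\beta}<13$~meV would exclude both.

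Neutrino decay cannot be seen in these experiments. For $U\ge1$~TeV, the bound on $\tau_i/m_i$ in Eq.~(\ref{eq:taugeneral}) exceeds the sensitivity of about $10^{-11}$~s/eV quoted in Ref.~\cite{Ghosh} by more than 26 orders of magnitude.

\subsection{Collider signatures of the pseudo-Goldstone neutrino}

In the universal model, $N_1=(N_\mu-N_\tau)/\sqrt2$ is an exact eigenstate of $\mathcal M$, with mass $M_{N_1}=|M|$. Its Dirac mass term is $v_2(\lambda_\mu\nu_\mu-\lambda_\tau\nu_\tau)N_1/\sqrt2$. The tree-level active--sterile mixings are thus $\Theta_e=0$ and $|\Theta_{\mu,\tau}|=v_2|\lambda_{\mu,\tau}|/(\sqrt2M_{N_1})$. Comparison with Eq.~(\ref{eq:eigen}) gives
\begin{equation}
\left|\frac{\Theta_\mu}{\Theta_\tau}\right|=\left|\frac{m_{e\mu}}{m_{e\tau}}\right|,\qquad
|\Theta_\mu\Theta_\tau|=\frac{|m_*|}{2M_{N_1}} .
\end{equation}
The light neutrino mass matrix and $M_{N_1}$ therefore fix all three mixings. For NO, Eqs.~(\ref{eq:signs}) and (\ref{eq:floor}) imply
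\begin{equation}
\sum_\alpha|\Theta_\alpha|^2\ge\frac{|m_*|}{M_{N_1}}>1.4\times10^{-13}\,\frac{100~{\rm GeV}}{M_{N_1}} .
\end{equation}
At point B one finds $|m_*|=21.0$~meV and $|\Theta_e|^2:|\Theta_\mu|^2:|\Theta_\tau|^2=0:1.75:1$. These mixings set the flavour content of the displaced charged-current decays of $N_1$.

\section{Conclusions}

We have solved the light neutrino sector of the pseudo-Goldstone $U(1)_{L_\mu-L_\tau}$ model analytically. With universal soft terms, the generic tree-level mass matrices of the model are exactly those with $m_{e\mu}^2m_{\tau\tau}=m_{e\tau}^2m_{\mu\mu}$, and an exchange symmetry protects this relation against loops. The relation excludes $\theta_{23}=\pi/4$ and requires $\Sigma>0.0825$~eV, while $0.0837$~eV is attained. For normal ordering below the cosmological limit it also ties the octant to the sign of $\cos\delta$, places $m_{\beta\beta}$ between 13 and 26~meV, and fixes $\tau_3/U^2$ to within about $25\%$.

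Splitting two singlet soft masses removes the constraint. The model then fits generic oscillation data in closed form, including spectra arbitrarily close to the minimal value of $\Sigma$.

These results have limits. The inversion is carried out at tree level and establishes local stability of the vacuum only. It uses complex soft terms for general CP phases, and we have not compared them with limits on electric dipole moments. The violation $\zeta$ induced by the tau Yukawa coupling remains to be computed. It matters most at large $U$, where the factor $\gamma$ in Eq.~(\ref{eq:dl}) amplifies small slepton splittings, and Eq.~(\ref{eq:bound}) shows how it enters the mass bound.

\end{document}
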